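\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title{Reversing Lagrangian concordances\\ with three stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add $a$ positive and $b$ negative stabilizations to the Legendrian $m(9_{46})$ knot and to the standard unknot. We construct a Lagrangian concordance from the first knot to the second whenever $ab\geq 2$, and we prove that there is none when $ab=0$. Three stabilizations therefore suffice, where the best previous bound was five, and only the case $a=b=1$ is left undecided. The construction gives an explicit bound for reversing any decomposable concordance with one birth, and for a class of concordances with many births. As an application, every Legendrian knot has infinitely many knotted Lagrangian self-concordances after three stabilizations.
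\end{abstract}

\section{Introduction}

A decomposable Lagrangian concordance is assembled from Legendrian isotopies, births of standard unknots, and saddles \cite{EHK}. In general it cannot be run backwards. The basic example is the concordance $\Upsilon\prec m(9_{46})$ from the max-tb unknot to the standard max-tb representative of the mirror of $9_{46}$. Chantraine \cite{Cha15} showed that no Lagrangian concordance goes in the opposite direction.

Stabilization changes this. Using the approximation theorem of \cite{DR}, Dimitroglou Rizell and Golovko \cite{DRG1,DRG2} reversed every decomposable concordance after adding many stabilizations of both signs to its ends. Their argument does not say how many. Guadagni \cite{Gua} then built an explicit concordance
\[S_+^4S_-(m(9_{46}))\prec S_+^4S_-(\Upsilon),\]
and asked how many stabilizations of each sign are really needed. We answer this question, for this knot, in all cases but one.

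\begin{thm}\label{thm:main}
Let $a,b\geq 0$ be integers.
\begin{enumerate}
\item If $ab\geq 2$, there is a Lagrangian concordance
\[S_+^aS_-^b(m(9_{46}))\prec S_+^aS_-^b(\Upsilon).\]
\item If $ab=0$, there is no such concordance.
\end{enumerate}
\end{thm}

So both $S_+^2S_-$ and $S_+S_-^2$ are enough, while no number of stabilizations of a single sign is. The concordances in (1) run from a nontrivial knot to the unknot, so they are not decomposable \cite[Theorem 3.2]{CNS}.

\begin{rmk}
We have not been able to decide the case $a=b=1$. The inequality on which our construction rests becomes an equality there. The least total number of stabilizations is thus two or three.
\end{rmk}

Part (1) is a special case of a general criterion. Say that $\Lambda_+$ is \emph{star-shaped} over $\Lambda_-$ if it is obtained by adding $n$ standard unknots $U_1,\dots,U_n$ and joining each $U_j$ to $\Lambda_-$ along a Legendrian arc $\eta_j$, the arcs being disjoint (Definition \ref{def:star}). Every decomposable concordance with one birth has this form. Choose disjoint smooth spanning disks for the unknots, away from $\Lambda_-$, and let $m_{ij}$ count the passages of $\eta_j$ through the disk of $U_i$.

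\begin{thm}\label{thm:general}
Let $\Lambda_+$ be star-shaped over $\Lambda_-$. Choose integers $a_j,b_j\geq0$ and put
\[\rho_j=\frac1{a_j+1}+\frac1{b_j+1},\qquad a=\sum_j a_j,\qquad b=\sum_j b_j.\]
If the matrix $(m_{ij}\rho_j)$ has spectral radius less than $1$, then there is a Lagrangian concordance $S_+^aS_-^b(\Lambda_+)\prec S_+^aS_-^b(\Lambda_-)$.
\end{thm}

For example, if each disk is crossed at most $m$ times, then $a=b=2mn$ works. The bound does not depend on how the arcs are knotted, or on how they wind around $\Lambda_-$.

Dimitroglou Rizell showed that a knot has any prescribed finite number of distinct Lagrangian self-concordances after enough stabilizations, and asked whether the number of stabilizations is universally bounded \cite[Theorem 1.3, Question 1.4]{DR}. See also \cite{Gol}. The answer is yes.

\begin{cor}\label{cor:self}
For every Legendrian knot $\Lambda$, the knot $S_+^2S_-(\Lambda)$ has infinitely many Lagrangian concordances to itself with pairwise non-homeomorphic exteriors.
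\end{cor}

We describe Lagrangian surfaces by planar diagrams whose areas change over time, following Sauvaget \cite{Sau}, Lin \cite{Lin} and Datta \cite{Dat}. The idea that the loop of a stabilization can take over area from a larger region comes from \cite{Gua}. The new point is the direction of slicing. We use the position along a band as the time parameter, in place of the symplectization coordinate. The slices are figure-eight curves, and a band can pass through an unknot when one slice fits inside a lobe of another. With $a$ and $b$ nested loops in its two lobes, a figure-eight whose lobes had area $1$ can be made to occupy an area close to $\frac1{a+1}+\frac1{b+1}$.

Part (2) of Theorem \ref{thm:main} combines an unknottedness theorem from \cite{DR} with an Alexander module computation of Miller and Powell \cite{MP}. It is a variant of the double sliceness obstruction of Chantraine and Legout \cite{CL}, using two slice disks in place of one.

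We leave two questions:
\begin{itemize}
\item Is $S_+S_-(m(9_{46}))\prec S_+S_-(\Upsilon)$? By Lemma \ref{lem:knotted}, this would produce a knotted Lagrangian self-concordance of $S_+S_-(\Upsilon)$.
\item Is there one number of stabilizations that reverses all decomposable concordances? Our bound grows with $m$ and $n$, and we treat only the star-shaped case.
\end{itemize}

\section{Preliminaries}

Legendrian knots are oriented and lie in $(\R^3,\ker(dz-y\,dx))$, which we regard as an open subset of the standard contact sphere. Given a contact form $\alpha$, we write the symplectization as $(\R_{>0}\times\R^3,d(r\alpha))$. It does not depend on the choice of $\alpha$.

\subsection{Concordances and surgery arcs}

A \textbf{Lagrangian concordance} $\Lambda_-\prec\Lambda_+$ is an embedded Lagrangian annulus which is the cylinder over $\Lambda_-$ for small $r$, the cylinder over $\Lambda_+$ for large $r$, and compact in between. It is automatically exact, because a Legendrian end generates its first homology. The relation $\prec$ is transitive and depends only on Legendrian isotopy classes \cite{Cha10}.

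Applying one Legendrian satellite operation to both ends of a concordance gives a new Lagrangian concordance, which is smoothly the satellite of the old one \cite[Theorem 2.4]{CNS}. We use this for stabilization, which does not change the smooth type, and for connected sum with a fixed knot.

A \textbf{surgery arc} for a Legendrian link is an embedded Legendrian arc that meets the link only at its endpoints, where it is not tangent to the link. In a suitable chart it is a horizontal segment joining two facing cusps of the front. Surgery replaces the cusps by two parallel strands; we always assume this is compatible with orientations. The result depends only on the isotopy class of the Legendrian graph formed by the link and the arc \cite{DRamb}.

\begin{defn}\label{def:star}
A knot $\Lambda_+$ is \textbf{star-shaped} over $\Lambda_-$ if it is Legendrian isotopic to the result of surgery on a link $\Lambda_-\cup U_1\cup\dots\cup U_n$ along disjoint arcs $\eta_1,\dots,\eta_n$, where:
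\begin{itemize}
\item the $U_i$ are max-tb unknots bounding disjoint smooth disks $\Delta_i$ in the complement of $\Lambda_-$;
\item $\eta_j$ joins $\Lambda_-$ to $U_j$.
\end{itemize}
We assume that the arcs are transverse to the interiors of the disks, and that $\eta_i$ does not leave $U_i$ in a direction pointing into $\Delta_i$. We write $m_{ij}$ for the number of points of $\eta_j\cap\operatorname{int}\Delta_i$.
\end{defn}

The corresponding concordances are among the strongly decomposable ones of \cite{Bre}. A decomposable concordance with one birth has exactly one saddle, which joins the new unknot to the other component. It therefore gives a star-shaped presentation with $n=1$.

\subsection{Lagrangians from movies of diagrams}

Let $J^1\R=(\R^3,dz-y\,dx)$ and let $\mathcal B=\R_x\times(0,\infty)_r$. The momenta
\[p_x=ry,\qquad p_r=z\]
identify the symplectization of $J^1\R$ with $T^*\mathcal B$. The cylinder over the Legendrian with front $z=f(x)$ becomes the graph of $d(rf(x))$. Diffeomorphisms of the base act symplectically on cotangent bundles, so we may describe a Lagrangian using any coordinates $(s,\tau)$ on part of $\mathcal B$. The following standard fact underlies the diagram moves of \cite{Sau,Lin,Dat}.

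\begin{lem}\label{lem:movie}
Let $\gamma_s(u)=(\tau,p)$ be a smooth family of immersed arcs in $T^*\R$ with only transverse double points. Let $w_s(u)$ be a smooth family of primitives of $p\,d\tau$ along the arcs, and put $h=\partial_sw-p\,\partial_s\tau$. Then
\[(s,u)\longmapsto (s,\tau;\,p_s=h,\;p_\tau=p)\]
is a Lagrangian immersion into $T^*\R^2$. Define the \textbf{action} of a crossing as the absolute difference of the two values of $w$ there. If all actions are positive and have positive derivative in $s$, the immersion is injective.
\end{lem}

\begin{proof}
The map is an immersion because each $\gamma_s$ is. It is Lagrangian because $dw=h\,ds+p\,d\tau$. A double point must lie over a crossing $\gamma_s(u_1)=\gamma_s(u_2)$. As the crossing moves with $s$, the same formula gives
\[\frac{d}{ds}\big(w_s(u_1)-w_s(u_2)\big)=h(s,u_1)-h(s,u_2).\]
The left side is nonzero, so the two points have different images.
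\end{proof}

\section{Thin position}

We first isotope $\Lambda_+$ so that it consists of $\Lambda_-$ together with $n$ long thin fingers. Fix a contact form $\alpha$. A \textbf{chart} along a Legendrian immersion $\kappa:[0,\ell]\to\R^3$ is an immersion of a neighborhood of $[0,\ell]\times\{(0,0)\}\subset J^1\R$ that extends $\kappa$ and pulls $\alpha$ back to $dz-y\,dx$. Charts exist by the Legendrian neighborhood theorem.

\begin{prop}\label{prop:thin}
Let $\Lambda_+$ be star-shaped over $\Lambda_-$. After an isotopy of $\Lambda_-$, there are a contact form $\alpha$, a number $\ell>8$, Legendrian immersions $\kappa_1,\dots,\kappa_n:[0,\ell]\to\R^3$ with charts, and smooth functions $g_j^-<g_j^+$ on $[0,\ell]$, with the following properties.
\begin{enumerate}
\item $\kappa_j$ meets $\Lambda_-$ only at $\kappa_j(\ell)$. In its chart, $\Lambda_-$ is a cusp at $x=\ell$ that opens towards $x>\ell$.
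\item The curves $\kappa_j$ are embedded and disjoint, except at the $n$ distinct points $o_i=\kappa_i(3)$. Through $o_i$ pass the \textbf{outer} branch, which is $\kappa_i$ at parameter $3$, and for each $j$ exactly $m_{ij}$ \textbf{inner} branches of $\kappa_j$, at parameters in $(4,\ell-4)$. These branches have pairwise distinct tangent lines.
\item The functions $g_j^\pm$ are constant near all these parameters. At $o_i$, the intervals $[g_j^-,g_j^+]$ of the inner branches are pairwise disjoint and lie in the interior of the interval of the outer branch.
\item $(g_j^+-g_j^-)'<0$ on $[0,2]\cup[\ell-3,\ell]$.
\item For each $j$, take the two strands $z=\eps g_j^\pm(x)$, $1\le x\le \ell$, in the chart of $\kappa_j$. Close them with a cusp in $0<x<1$. Just beyond $x=\ell$, join them to the two branches of $\Lambda_-$ in place of its cusp. For all small $\eps>0$, the resulting knot $\Lambda_\eps$ is Legendrian isotopic to $\Lambda_+$.
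\end{enumerate}
\end{prop}

\begin{proof}
We use a familiar model for the max-tb unknot. Give $S^3\subset\mathbb C^2_{u,v}$ the contact form $\operatorname{Re}(\bar u\,dv-\bar v\,du)$, and let $U=\{u=0\}$. On $S^3\setminus U$ define coordinates $(\theta,y,z)\in S^1\times\R^2$ by
\[\theta=\arg u,\qquad z+\tfrac{i}{2}y=v/u .\]
In these coordinates the contact form is $|u|^2(dz-y\,d\theta)$.

The hemisphere $H=\{\theta=0\}\cup U$ spans $U$. The leaves $\zeta_c=\{\theta=0,\,z=c\}$ of its characteristic foliation close up to Legendrian great semicircles, all with endpoints $e_\pm=(0,\pm i)$. As $c\to\pm\infty$ they converge to the two halves of $U$. The great circle containing $\zeta_0$ continues beyond $e_+$ inside $\{\theta=\pi\}$.

\smallskip
\emph{Step 1: making the disks standard.} We use convex surface theory \cite{Gir,Hon}. Identify a neighborhood of $U_i$ with one of $U$, so that the end of $\eta_i$ becomes the continuation of $\zeta_0$ beyond $e_+$. The disks $\Delta_i$ and $H$ induce the same framing. Rotating the collar of $\Delta_i$ around $U_i$, without sweeping it across the end of $\eta_i$, we make the two disks agree near the boundary.

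Perturb $\Delta_i$ to be convex, with transverse contact vector field $X$. By tightness its dividing set is one arc $\Gamma$. After a perturbation of the surgery arcs, their intersection points with $\Delta_i$ lie on distinct leaves that cross $\Gamma$. A contact Hamiltonian vanishing on $\Delta_i$ moves points along leaves, so we can move the intersection points onto $\Gamma$. The flow lines of $X$ through $\Gamma$ are Legendrian, and a local isotopy makes the arcs follow these lines near $\Delta_i$.

Giroux flexibility now isotopes $\Delta_i$, relative to its collar, until it has the characteristic foliation of $H$. The isotopy runs through disks transverse to $X$ in a thin $X$-invariant neighborhood, so the numbers $m_{ij}$ do not change. The foliation determines the germ of the contact structure. We may thus identify a neighborhood of $\Delta_i$ with a neighborhood of $H$. These neighborhoods can be taken disjoint from each other and from $\Lambda_-$.

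\smallskip
\emph{Step 2: making the unknots thin.} For small $\delta$, the whole slab $\{|\theta|\le\delta\}$ lies in this neighborhood. The arcs meet it only in the strands through their intersection points with $H$. After a small isotopy and a decrease of $\delta$, these strands have horizontal fronts $z=z_k$, with distinct constants $z_k$.

Choose a function $\psi\ge0$ on $[-\delta,\delta]$ that equals $1$ near $\pm\delta$, equals $\theta^2$ near $0$, and vanishes only at $0$. Choose a bump function $\chi\geq0$ that equals $1$ near $0$. Isotope the fronts to
\[z=z_k\big(\psi(\theta)+\eps\chi(\theta)\big).\]
They stay disjoint during the linear interpolation, because the factor multiplying $z_k$ stays positive.

Fix $c_0>\max_k|z_k|$. Isotope $U_i$ through the unknots $\zeta_c\cup\zeta_{-c}$, with $c$ decreasing from $\infty$ to $\eps c_0$. The corners at $e_\pm$ are rounded to cusps, and $\eta_i$ stays attached at the cusp $e_+$. This isotopy misses the strands, which cross $H$ at the heights $\eps z_k$.

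As $\eps\to0$, the unknot $U_i$ collapses onto $\zeta_0$, and the strands converge to the Legendrians with fronts $z=z_k\psi(\theta)$. These all pass through the point $o_i=(0,0,0)\in\zeta_0$. Their tangent lines there differ from each other and from that of $\zeta_0$.

\smallskip
\emph{Step 3: surgery.} Let $\kappa_i$ be $\zeta_0$ followed by the limit of $\eta_i$. We parametrize it so that $\zeta_0$ corresponds to $[0,4]$ and (2) holds. A small isotopy of $\Lambda_-$ gives (1). Choose $\alpha$ to equal $dz-y\,d\theta$ near each $o_i$.

For small $\eps$, the front of $U_j$ in the chart of $\kappa_j$ consists of two $C^1$-small graphs closed by cusps, and the front of $\eta_j$ is one $C^1$-small graph. Near the points $o_i$ these curves are Reeb translates of the branches, so the graphs are the constants $\pm\eps c_0$ and $\eps z_k$. Surgery removes the cusp at $e_+$ and doubles the graph of $\eta_j$.

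Choose $g_j^\pm$ satisfying (4), equal to $\pm c_0$ near an outer branch and to $z_k\pm\delta'$ near an inner branch. For small $\delta'$, (3) holds. Away from the $o_i$ the charts are embedded and disjoint. Near the $o_i$, Reeb translates of the branches by distinct constants are disjoint. So interpolating linearly between the fronts is a Legendrian isotopy from the surgered knot to $\Lambda_\eps$.
\end{proof}

\section{Retracting a finger}

In this section we fix one finger and drop the index $j$. We build a Lagrangian strip in $T^*\mathcal B$ that has the long finger at its lower end and a short finger at its upper end. Self-intersections of the curve $\kappa$ play no role until Section \ref{sec:invert}.

\subsection{Tips}

Let $\Sigma=[0,1)\times\R$, with coordinates $(\tau,p)$ and the standard area form. Consider an arc that starts and ends on $\{\tau=0\}$, is a pair of graphs over $\tau$ near its ends, and crosses itself once. It bounds an \emph{open lobe} $P_0$, adjacent to $\{\tau=0\}$, and a \emph{closed lobe} $Q_0$.

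Add a curl on the inner side of $\partial P_0$, bounding a disk $P_1\subset P_0$. Add a curl on the inner side of $\partial P_1$, bounding $P_2\subset P_1$, and continue up to $P_a$. In the same way add $b$ nested curls $Q_1\supset\dots\supset Q_b$ inside $Q_0$. A \textbf{tip of type $(a,b)$} is any arc obtained from this one by an isotopy of $\Sigma$, again graphical near its ends. See Figure \ref{fig:tip}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0,-2.2) -- (0,2.2) node[above,black] {\small $\tau=0$};
\draw[thick,rounded corners=3pt] (0,0.2) -- (0.6,0.2) -- (0.6,2) -- (4,2) -- (4,0.3) -- (4.6,-0.3) -- (4.6,-1.4) -- (7,-1.4) -- (7,1.5) -- (5.2,1.5) -- (5.2,-2) -- (7.5,-2) -- (7.5,2) -- (4.6,2) -- (4.6,0.3) -- (4,-0.3) -- (4,-1.4) -- (1.7,-1.4) -- (1.7,1) -- (2.9,1) -- (2.9,-1.7) -- (1.2,-1.7) -- (1.2,1.5) -- (3.4,1.5) -- (3.4,-2) -- (0.6,-2) -- (0.6,-0.2) -- (0,-0.2);
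\node at (2.3,1.75) {\small $P_0$};
\node at (2.3,1.25) {\small $P_1$};
\node at (2.3,-0.2) {\small $P_2$};
\node at (6.1,1.75) {\small $Q_0$};
\node at (6.1,0) {\small $Q_1$};
\end{tikzpicture}
\caption{A tip of type $(2,1)$. Each label names a whole disk, including the smaller disks inside it.}
\label{fig:tip}
\end{figure}

We want a primitive $w$ of $p\,d\tau$ on the tip whose value at the upper endpoint exceeds its value at the lower endpoint by a given $T>0$. Write $|\cdot|$ for area, and put
\[A_0=T+|P_0|,\qquad A_i=|P_i|\ \ (i\ge1),\qquad B_i=|Q_i|\ \ (i\geq 0).\]
Starting from the upper endpoint, the arc runs clockwise around each $P_i$ and counterclockwise around each $Q_i$. By Stokes' theorem the primitive exists exactly when $\sum A_i=\sum B_i$. We call $(A,B)$ \textbf{admissible} for $T$ if
\[A_0-T>A_1>\dots>A_a>0,\qquad B_0>\dots>B_b>0,\qquad \sum A_i=\sum B_i .\]
If $a=0$, the first condition means $A_0>T$, and we put $A_1=0$. The actions of the $a+b+1$ crossings are
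\begin{equation}\label{eq:actions}
C:=\sum_{i\ge0} B_i,\qquad \sum_{i\geq k}A_i\ \ (1\le k\le a),\qquad \sum_{i\geq k}B_i\ \ (1\le k\le b).
\end{equation}

Two further quantities matter. The \textbf{free face} of a tip is the face $P_0\setminus P_1$, of area $A_0-T-A_1$. The \textbf{footprint} is $P_0\cup Q_0$, of area less than $A_0+B_0$.

\subsection{Moving areas}

By the \emph{ends} of a tip we mean the germs of its two graphs at $\tau=0$.

\begin{lem}\label{lem:areas}
\begin{enumerate}
\item Suppose we are given, smoothly in a parameter $s$ in a compact interval, a pair of ends, a number $T(s)>0$, and admissible areas. Then there is a smooth family of tips of type $(a,b)$ with these data. The tips may be prescribed near the endpoints of the interval and at finitely many interior values, provided the prescribed tips have the given data.
\item Let $\gamma$ be a tip. Suppose we are given several pairs of ends and admissible areas for them. Assume that the pairs span disjoint intervals of $\{\tau=0\}$, strictly between the endpoints of $\gamma$, and that the sum of the numbers $A_0+B_0$ is less than the area of the free face of $\gamma$. Then the data are realized by pairwise disjoint tips that lie in the free face and miss $\gamma$.
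\end{enumerate}
\end{lem}

\begin{proof}
(1) All tips of a given type are isotopic. So there is a smooth family $\gamma'_s$ that has the right ends and contains the prescribed tips. Choose area forms $\sigma_s$ on $\Sigma$ that give each bounded face of $\gamma_s'$ its required area, which is positive by admissibility. We can take $\sigma_s$ to differ from the standard form $\sigma$ only on a compact subset of $\{\tau>0\}$, with $\int(\sigma_s-\sigma)=0$, and with $\sigma_s=\sigma$ at the prescribed parameters. Moser's argument gives compactly supported diffeomorphisms $\psi_s$ with $\psi_s^*\sigma=\sigma_s$, equal to the identity when $\sigma_s=\sigma$. Take $\gamma_s=\psi_s\circ\gamma_s'$.

(2) Draw any disjoint tips with the right types and ends in the free face. Then apply the same argument inside that face. The hypothesis leaves positive area for the complement of the footprints.
\end{proof}

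All actions in \eqref{eq:actions} are positive, so $(\tau,p,w)$ is an embedded Legendrian arc. For $(a,b)=(0,0)$ its front is a pair of strands closed by a cusp. The admissible areas form a convex set, so by Lemma \ref{lem:areas}(1) we may shrink the curls, innermost first, through a Legendrian isotopy fixing the ends. A small curl in a Lagrangian projection is a stabilization, with sign given by its direction of turning. Hence:
\begin{equation}\label{eq:type}
\parbox{0.82\textwidth}{\emph{A tip of type $(a,b)$ lifts to a cusp with $a$ stabilizations of one sign and $b$ of the other.}}
\end{equation}

\subsection{The finger}

Choose an embedding $\phi:\R\times[0,1)\to\mathcal B$, as in Figure \ref{fig:base}, such that
\[\phi(s,\tau)=\begin{cases}(1-\tau,\;e^s)& s\ll0,\\ (s,\;1+\tau)& 2\le s\le\ell-3,\\ (\ell-1-\tau,\;e^s)& s\gg0.\end{cases}\]
We arrange that the part $s<2$ lies over $0<x<2$, and that the part $s>\ell-3$ lies over $\ell-3<x\le\ell-1$. We also arrange that, along $\tau=0$, the vector $\partial_\tau\phi$ has $x$-component $\le0$ and $r$-component $\geq0$. Let $\Omega$ be the closed region of $\mathcal B$ between the curve $\phi(\R\times\{0\})$ and the line $x=\ell$.

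\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!20] (1,0) -- (1,0.5) to[out=90,in=180] (2,1) -- (7,1) to[out=0,in=270] (9,3) -- (9,3.6) -- (10,3.6) -- (10,0) -- cycle;
\draw[thick] (1,0) -- (1,0.5) to[out=90,in=180] (2,1) -- (7,1) to[out=0,in=270] (9,3) -- (9,3.6);
\draw[dashed] (0,0) -- (0,0.5) to[out=90,in=180] (2,2) -- (7,2) to[out=0,in=270] (8,3) -- (8,3.6);
\draw[->] (-0.8,0) -- (10.6,0) node[right] {$x$};
\draw[->] (-0.8,0) -- (-0.8,3.6) node[left] {$r$};
\node[below] at (1,0) {\small $1$};
\node[below] at (3,0) {\small $3$};
\node[below] at (9,0) {\small $\ell-1$};
\node[below] at (10,0) {\small $\ell$};
\draw[dotted] (3,0) -- (3,2);
\node at (5,0.5) {$\Omega$};
\node at (5,1.5) {\small image of $\phi$};
\end{tikzpicture}
\caption{The base $\mathcal B$. The Lagrangian has two graphical sheets over $\Omega$, and is a movie of tips over the image of $\phi$.}
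\label{fig:base}
\end{figure}

Put $G^\pm(x,r)=r\,g^\pm(x)$. The graphs of $\partial_\tau(G^\pm\circ\phi)$ near $\tau=0$ give a pair of ends for each $s$. The one for $G^+$ is the upper end, by Proposition \ref{prop:thin}(4) and the choice of $\phi$. For $2\le s\le\ell-3$ the ends are the horizontal segments $p=g^\pm(s)$. Set
\[T(s)=(G^+-G^-)(\phi(s,0)).\]
This is positive, and it is a constant multiple of $e^s$ for $s\ll0$ and for $s\gg0$.

\begin{defn}
A \textbf{schedule} is a smooth family $(A(s),B(s))$, $s\in\R$, of areas admissible for $T(s)$, such that:
\begin{itemize}
\item every action in \eqref{eq:actions} has positive derivative;
\item $(A(s),B(s))$ is $e^s$ times a constant vector for $s\ll0$, and again for $s\gg0$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:finger}
Fix a schedule. At finitely many values $s\in(2,\ell-3)$, fix tips with the corresponding ends and areas. There is an embedded Lagrangian strip $\mathcal F\subset\R_{>0}\times J^1\R$, lying over $0<x\le\ell$, on which $y$ and $z$ are bounded, with the following properties.
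\begin{enumerate}
\item For $x\geq\ell-1$, $\mathcal F$ is the cylinder over the two strands $z=g^\pm(x)$.
\item For small $r$, $\mathcal F$ is the cylinder over the strands $z=g^\pm(x)$, $x\geq1$, closed by a cusp with $a$ stabilizations of one sign and $b$ of the other. For large $r$ the same holds with $x\geq\ell-1$ in place of $x\geq1$, and with the same signs.
\item For $2<x<\ell-3$, the slice of $\mathcal F$ at $x$ projects in the $(r,z)$-plane to the two segments $\{0<r\le1,\ z=g^\pm(x)\}$ together with a tip, placed by $(r,z)=(1+\tau,p)$. The tip varies smoothly with $x$, and is the given one at each of the fixed values.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\ll0$, take one tip and rescale its $p$-coordinate in proportion to $e^s$. This agrees with the ends and with the schedule. Do the same for $s\gg0$. Lemma \ref{lem:areas}(1) extends these tips and the fixed ones to a smooth family $\gamma_s$, $s\in\R$. By admissibility, $\gamma_s$ has a primitive $w_s$ that agrees with $G^\pm\circ\phi$ near its two ends.

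By Lemma \ref{lem:movie}, the family defines an embedded Lagrangian over the image of $\phi$. Near $\tau=0$ it coincides with the graphs of $dG^\pm$. Extend it by these two graphs over $\Omega$. They are disjoint, because $\partial_r(G^+-G^-)=g^+-g^->0$. Call the result $\mathcal F$.

Properties (1) and (3) hold by construction. For $|s|$ large we have $r=e^s$, and $w_s$ is $r$ times a fixed function. So $\mathcal F$ is cylindrical there, and (2) follows from \eqref{eq:type}. Finally, $\mathcal F$ is cylindrical outside a compact set, so $y$ and $z$ are bounded.
\end{proof}

The next lemma contains the gain from stabilization. Between $x=3$ and $x=4$ the curls in the open lobe grow at the expense of the lobe, while the total $C$ hardly changes.

\begin{lem}\label{lem:schedule}
Let $\rho=\frac1{a+1}+\frac1{b+1}$ and $\delta>0$. For every sufficiently large $F$ there is a schedule with
\[A_0-T-A_1>(1-\delta)F\quad\text{at } s=3,\qquad A_0+B_0<(1+\delta)\rho F\quad\text{on }[4,\ell-4].\]
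\end{lem}

\begin{proof}
Let $\delta'>0$ be small. Make the following choices:
\begin{itemize}
\item a function $c(s)>0$ with $c'>0$, equal to a constant multiple of $e^s$ at each end, and with $1<c<1+\delta'$ on $[3,\ell-4]$;
\item numbers $\lambda_0>\dots>\lambda_a>0$ with sum $1$ and $\lambda_0<\frac{1+\delta'}{a+1}$;
\item numbers $\mu_0>\dots>\mu_b>0$ with sum $1$ and $\mu_0<\frac{1+\delta'}{b+1}$;
\item a nondecreasing function $\nu(s)$, equal to $\delta'$ for $s\le3$ and to $1$ for $s\geq4$.
\end{itemize}
Put $C=Fc$ and
\[B_i=\mu_iC,\qquad A_i=\nu\lambda_iC\ \ (i\geq1),\qquad A_0=C-\sum_{i\geq1}A_i\ \geq\ \lambda_0C .\]
Every action is a positive constant times $C$ or $\nu C$, so it has positive derivative. The ratio $T/c$ is bounded. Hence $A_0-A_1>T$ everywhere once $F$ is large, and the areas are admissible.

At $s=3$ we have $A_0-T-A_1\geq(1-2\delta')F-T(3)$. On $[4,\ell-4]$ we have $A_0+B_0=(\lambda_0+\mu_0)C<(1+\delta')^2\rho F$. Both claims follow for $\delta'$ small and $F$ large.
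\end{proof}

\section{Inverting star-shaped concordances}\label{sec:invert}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\Lambda_+$ in thin position by Proposition \ref{prop:thin}. On finger $j$ we use tips of type $(a_j,b_j)$ or $(b_j,a_j)$, whichever gives $a_j$ positive and $b_j$ negative stabilizations in Proposition \ref{prop:finger}(2). The number $\rho_j$ is the same for both.

\smallskip
\emph{Choosing the sizes.} The matrix $M=(m_{ij}\rho_j)$ is nonnegative and has spectral radius less than $1$. So the vector $F=\sum_{k\geq0}M^k\mathbf 1$ is positive and satisfies $MF=F-\mathbf 1$. For small $\delta>0$ we get
\begin{equation}\label{eq:fit}
(1+\delta)\sum_j m_{ij}\rho_jF_j<(1-\delta)F_i\qquad\text{for all } i.
\end{equation}
Multiply $F$ by a large constant, and take for finger $j$ the schedule of Lemma \ref{lem:schedule} with size $F_j$.

\smallskip
\emph{Choosing the slices.} For each $i$, choose any tip for the outer branch at $o_i$, with the ends and areas required at $s=3$. Its free face has area more than $(1-\delta)F_i$. Each inner branch of $\kappa_j$ requires a tip with $A_0+B_0<(1+\delta)\rho_jF_j$. By \eqref{eq:fit}, Proposition \ref{prop:thin}(3) and Lemma \ref{lem:areas}(2), we can choose these inner tips disjoint from each other and from the outer tip.

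Proposition \ref{prop:finger} gives strips $\mathcal F_j$ with the chosen tips. Consider the slices of the branches through $o_i$, projected to the $(r,z)$-plane. Their tips are compact and disjoint, and their parts in $r\le1$ are horizontal segments at distinct heights. So these slices lie at positive distance from one another.

\smallskip
\emph{Gluing.} The map $(r,x,y,z)\mapsto(r,x,\eps y,\eps z)$ multiplies the symplectic form by $\eps$ and preserves cylinders. Apply it to $\mathcal F_j$. Since $y$ and $z$ are bounded, for small $\eps$ the result lies over the domain of the chart of $\kappa_j$, and we map it into the symplectization of $\R^3$.

By Proposition \ref{prop:finger}(1), these strips join smoothly to the cylinder over the rest of $\Lambda_\eps$. We obtain an immersed Lagrangian annulus $L_\eps$ with cylindrical ends. By Proposition \ref{prop:finger}(2), its lower end is $\Lambda_\eps$ with $a$ positive and $b$ negative stabilizations, that is, $S_+^aS_-^b(\Lambda_+)$. At the upper end each finger has been shortened to the range $x>\ell-2$, where it meets no other branch. So the upper end is $S_+^aS_-^b(\Lambda_-)$.

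\smallskip
\emph{Embeddedness.} For small $\eps$, double points of $L_\eps$ can only come from two different branches through some $o_i$. Let $(x,y,z)$ and $(x',y',z')$ be their charts. Suppose the two pieces meet at points $(r_\eps,q_\eps)$ for a sequence $\eps\to0$.

At $q_\eps$ the functions $y,z,y',z'$ are all $O(\eps)$. The two branches have distinct tangent lines, so $q_\eps$ is within $O(\eps)$ of $o_i$. The functions $z$ and $z'$ both vanish at $o_i$, and both have differential $\alpha$ there. Hence $z-z'=O(\eps^2)$ at $q_\eps$.

The points $(r_\eps,z/\eps)$ and $(r_\eps,z'/\eps)$ are thus at distance $O(\eps)$. They lie on slices that converge to the slices of the two branches at $o_i$. This contradicts the positive distance between those slices. So $L_\eps$ is embedded for small $\eps$.
\end{proof}

For the example after Theorem \ref{thm:general}, take $a_j=b_j=2m$. Every row of $M$ then has sum at most $\frac{2m}{2m+1}<1$.

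\section{The main example}

\subsection{Two ribbon disks}

The standard front of $m(9_{46})$ admits two pinch moves, each producing a split link of two max-tb unknots; see \cite[Example 2.8]{CNS} and \cite{Ekh,LT}. Filling one of the two unknots gives decomposable concordances
\[\mathcal C_1,\ \mathcal C_2:\ \Upsilon\prec m(9_{46}).\]
Smoothly, the pinches are the two usual ribbon moves. The knot bounds a genus one surface made of two disks joined by three bands, with $-3$, $3$ and $-3$ half twists. Each pinch cuts one of the two outer bands.

\begin{lem}\label{lem:once}
The knot $m(9_{46})$ is star-shaped over $\Upsilon$, with $n=1$ and $m_{11}=1$.
\end{lem}

\begin{proof}
Either pinch presents $m(9_{46})$ as surgery on the two unknots along a Legendrian arc $\eta$, the core of the band that was cut. It remains to find a smooth spanning disk that $\eta$ crosses once.

After the cut, what is left of the surface is an annulus with two twist regions, of $3$ and $-3$ half twists. The arc $\eta$ has one endpoint on each of the two portions of the annulus between these regions. Rotate one portion by $3\pi$ about the core of the annulus. This cancels the twists and leaves a flat round annulus.

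The arc now starts on the outer boundary circle, winds one and a half times around the annulus, and ends on the inner circle. Before reaching its endpoint it passes exactly once through the hole. So we take $U_1$ to be the inner circle and $\Delta_1$ to be the flat disk it bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:once} and Theorem \ref{thm:general}, it is enough that
\[\frac1{a+1}+\frac1{b+1}<1 .\]
This inequality is equivalent to $ab>1$.
\end{proof}

For $(a,b)=(2,1)$, the outer slice has a free face of area about $1$, and the inner slice has a footprint of area about $\frac13+\frac12=\frac56$.

\subsection{Both signs are needed}

The exterior $W$ of a knot or of a smooth concordance in $[0,1]\times S^3$ has the homology of a circle. Let $\mathcal H_*(W)$ be the reduced rational homology of its infinite cyclic cover. This is a $\Q[t^{\pm1}]$-module of finite dimension over $\Q$ \cite{Mil}. It vanishes for the unknot and for the product concordance of the unknot. We write $W_L$ for the exterior of a concordance $L$.

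The Alexander module of our knot is
\[V=\Q[t^{\pm1}]/(2t-1)\ \oplus\ \Q[t^{\pm1}]/(t-2).\]
Its two summands $V_1,V_2$ are one-dimensional and non-isomorphic, so they are its only submodules other than $0$ and $V$. Miller and Powell \cite{MP} computed the maps from $V$ to the Alexander modules of the two ribbon disks: one has kernel $V_1$ and the other has kernel $V_2$. Passing from a concordance from the unknot to the corresponding disk does not change $\mathcal H_*$. So, after relabeling,
\[\ker\big(V\to\mathcal H_1(W_{\mathcal C_i})\big)=V_i,\qquad i=1,2 .\]

\begin{lem}\label{lem:knotted}
Let $L$ be any smooth concordance from $m(9_{46})$ to the unknot. Let $Z_i$ be the self-concordance of the unknot given by $\mathcal C_i$ followed by $L$. Then $\mathcal H_*(W_{Z_i})\neq0$ for at least one $i\in\{1,2\}$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of $V\to\mathcal H_1(W_L)$. Suppose $\mathcal H_*(W_{Z_i})=0$. By the Mayer--Vietoris sequence, the map
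\[V\to\mathcal H_1(W_{\mathcal C_i})\oplus\mathcal H_1(W_L)\]
is an isomorphism. Hence $V=V_i\oplus N$, which forces $N=V_{3-i}$. This cannot hold for both values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We use the following theorem of Dimitroglou Rizell \cite[Theorem 1.6]{DR}. If $\Upsilon'$ is obtained from $\Upsilon$ by stabilizations that all have the same sign, then every Lagrangian concordance from $\Upsilon'$ to itself in the symplectization of $S^3$ is smoothly isotopic, with compact support, to the trivial cylinder.

Suppose $ab=0$ and let $L:S_+^aS_-^b(m(9_{46}))\prec S_+^aS_-^b(\Upsilon)$ be a Lagrangian concordance. Stabilizing $L$ if necessary, we may assume $a+b>0$. Stabilize $\mathcal C_1$ and $\mathcal C_2$ in the same way as the ends of $L$. Then $Z_1$ and $Z_2$ are Lagrangian self-concordances of $S_+^aS_-^b(\Upsilon)$, so both are smoothly trivial. This contradicts Lemma \ref{lem:knotted}.
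\end{proof}

\subsection{Knotted self-concordances}

\begin{proof}[Proof of Corollary \ref{cor:self}]
By Theorem \ref{thm:main}(1) and Lemma \ref{lem:knotted}, the knot $S_+^2S_-(\Upsilon)$ has a Lagrangian self-concordance $Z$ with $d:=\dim_\Q\mathcal H_*(W_Z)>0$. Concatenate $k$ copies of $Z$. The exteriors are glued along unknot exteriors, whose infinite cyclic covers are contractible. So the dimension of $\mathcal H_*$ becomes $kd$.

Now take the connected sum with $\Lambda$, which gives a Lagrangian self-concordance of $S_+^2S_-(\Lambda)$. Let $X$ be the exterior of $\Lambda$. The new exterior is obtained from the old one by gluing on $[0,1]\times X$ along $[0,1]$ times a meridional annulus. The infinite cyclic cover of the gluing region is again contractible. So the dimension is $kd+\dim_\Q\mathcal H_*(X)$. This number is an invariant of the exterior, and it is different for each $k$.
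\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre} J.~Breen, \emph{Regularly slice implies once-stably decomposably slice}, arXiv:2410.21031.

\bibitem{Cha10} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010), 63--85.

\bibitem{Cha15} B.~Chantraine, \emph{Lagrangian concordance is not a symmetric relation}, Quantum Topol. 6 (2015), 451--474.

\bibitem{CL} B.~Chantraine and N.~Legout, \emph{Doubly slice knots and obstruction to Lagrangian concordance}, arXiv:2207.02752.

\bibitem{CNS} C.~Cornwell, L.~Ng and S.~Sivek, \emph{Obstructions to Lagrangian concordance}, Algebr. Geom. Topol. 16 (2016), 797--824.

\bibitem{Dat} I.~Datta, \emph{Lagrangian cobordisms between enriched knot diagrams}, J. Symplectic Geom. 21 (2023), 159--234.

\bibitem{DRamb} G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016), 811--901.

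\bibitem{DR} G.~Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, Proc. Lond. Math. Soc. 130 (2025), e70042. Numbering as in arXiv:2408.16614.

\bibitem{DRG1} G.~Dimitroglou Rizell and R.~Golovko, \emph{Instability of Legendrian knottedness, and non-regular Lagrangian concordances of knots}, Adv. Math. 502 (2026), 111133.

\bibitem{DRG2} G.~Dimitroglou Rizell and R.~Golovko, \emph{Non-regular Lagrangian concordances between Lagrangian fillable Legendrian knots}, arXiv:2509.13594.

\bibitem{Ekh} T.~Ekholm, \emph{Non-loose Legendrian spheres with trivial contact homology DGA}, J. Topol. 9 (2016), 826--848.

\bibitem{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016), 2627--2689.

\bibitem{Gir} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

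\bibitem{Gol} R.~Golovko, \emph{Non-decomposable Lagrangian endoconcordances and Khovanov homology}, arXiv:2608.27316.

\bibitem{Gua} R.~Guadagni, \emph{Non-decomposable cobordisms via Lagrangian moves}, arXiv:2609.35048.

\bibitem{Hon} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{LT} Y.~Li and M.~Tange, \emph{Smoothly non-isotopic Lagrangian disk fillings of Legendrian knots}, arXiv:1903.04731.

\bibitem{Lin} F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. 14 (2016), 269--295.

\bibitem{MP} A.~N.~Miller and M.~Powell, \emph{Stabilization distance between surfaces}, Enseign. Math. 65 (2019), 397--440.

\bibitem{Mil} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds (Michigan State Univ., 1967), Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{Sau} D.~Sauvaget, \emph{Curiosit\'es lagrangiennes en dimension 4}, Ann. Inst. Fourier 54 (2004), 1997--2020.

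\end{thebibliography}

\end{document}
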